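\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Rho}{\mathrm{P}}
\begin{document}
\title[Conics and special scales]
{Conics and special scales in parabolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53A20, 53A30, 53A40}
\begin{abstract}
Eastwood and Zalabov\'a have given curvature constraints for a contact geodesic
in contact Legendrean or CR geometry to be distinguished as an unparameterised
curve. We give a short proof of their theorem, and in doing so correct its
statement. The method is to differentiate the canonical tractor three times and
recognise a conic. Their constraints are sufficient. They are also necessary in
the restricted sense tested by their calculation, but not in the usual sense: a
Euclidean circle is a counterexample. We find the exact conditions in both
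senses. The analogue of the Einstein equations is unaffected, save in
dimension three.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{introduction}
Let $M$ be a smooth manifold of dimension $2n+1$. A {\em contact Legendrean
structure\/} on $M$ is a contact distribution $H$ with a splitting
$H=E\oplus F$ into two subbundles, each isotropic for the Levi form. Like
conformal and CR structures, it is a parabolic geometry~\cite{parabook}. Its
flat model consists of the pairs formed by a point of ${\mathbb{RP}}_{n+1}$ and
a hyperplane through that point. Choose a non-singular conic in a plane in
${\mathbb{RP}}_{n+1}$ and a linear subspace complementary to this plane. To each
point of the conic, attach the hyperplane spanned by its tangent line and the
chosen subspace. The result is a curve in the flat model. Such curves, and their
counterparts on~$M$, are the {\em distinguished curves of type~(c)}. They are
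analogous to the circles of conformal geometry.

A choice of contact form, or {\em scale}, gives an exact Weyl connection, and
one may ask which of its geodesics are distinguished. The main theorem of
Eastwood and Zalabov\'a~\cite[Theorem~3]{EZ} concerns a geodesic tangent to $H$
whose velocity $(U^\alpha,V_\alpha)$ satisfies $U^\alpha V_\alpha=1$. It asserts
that this geodesic is distinguished, as an unparameterised curve, exactly when
\begin{equation}\label{constraints}
U^\alpha T_\alpha+V_\alpha T^\alpha=0\quad\mbox{and}\quad
\left[\!\begin{array}{cc}\Rho_\alpha{}^\beta&A^{\alpha\beta}\\
A_{\alpha\beta}&\Rho_\beta{}^\alpha\end{array}\!\right]
\left[\!\begin{array}{c}U^\alpha\\ V_\alpha\end{array}\!\right]
=\Lambda\left[\!\begin{array}{c}U^\beta\\ V_\beta\end{array}\!\right]
\end{equation}
for some function~$\Lambda$, where $\Rho$, $A$, and $T$ are parts of the
curvature. Their proof starts from a criterion of Doubrov and
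\v{Z}\'adn\'{\i}k~\cite{DZ}. It computes the symmetry algebra of a model curve,
realises this algebra as a bundle of tractor endomorphisms, and differentiates a
general section of that bundle, testing the result on tractors and cotractors.
In this article we replace all of these steps by three derivatives of one
tractor and one cotractor, together with an elementary lemma on conics.

The shorter calculation also shows that {\em the theorem, read literally, is
false in the `only if' direction}. The two rows of the matrix equation may have
different multipliers, $\Xi$ and~$\Lambda$, and then
$U^\alpha T_\alpha+V_\alpha T^\alpha$ must be half the derivative of
$\Xi-\Lambda$. The calculation in \cite{EZ} tests a narrower property, which we
shall call being distinguished {\em in the chosen scale}.
Theorem~\ref{main} below proves the corrected statement and also proves that
(\ref{constraints}) is equivalent to the narrower property. A counterexample to
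the literal statement, in every dimension, is in~\S\ref{examples}. The
Einstein-type corollary of \cite{EZ} holds as stated for $n\geq2$ but needs
changing for $n=1$. The same argument treats conformal geometry, with which we
begin, and CR geometry.

The ingredients have a history. Bailey, Eastwood, and Gover~\cite{BEG} described
parameterised conformal circles by differentiating the canonical tractor three
times. This idea was developed by \v{S}ilhan and \v{Z}\'adn\'{\i}k~\cite{SZ}
and, for unparameterised circles, by Gover, Snell, and
Taghavi-Chabert~\cite{GST}. The link between conics and third order differential
equations goes back to Halphen and Wilczynski (see~\cite{W}), and
Lemma~\ref{conics} is a version of it. Herzlich~\cite{H} characterises
parameterised distinguished curves in any parabolic geometry by the existence of
a suitable Weyl structure, whereas for us the Weyl structure is given in
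advance. From the general theory, the proof of Theorem~\ref{main} uses only the
definition of distinguished curves and the formula for the tractor connection.

\section{Conformal geometry}\label{conformal}
We start with a definition common to all three geometries. Everything is local,
so we may suppose that the standard tractor bundle ${\mathcal{T}}$ exists. Let
$\gamma(t)$ be a regular curve. Parallel transport identifies the fibres of
${\mathcal{T}}$ along $\gamma$ with the fibre at a base point~$\gamma(0)$, and
turns the tractor derivative along $\gamma$ into the ordinary derivative. We
denote it by $\partial$ or by a prime. The canonical filtration of
${\mathcal{T}}$ becomes a moving flag in this one fibre, that is, a curve in the
flat model~$G/P$. This is the {\em development\/} of~$\gamma$. Write $o$ for the
flag at $t=0$ and $P$ for its stabiliser. A scale splits the fibre and so grades
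the Lie algebra~${\mathfrak{g}}$.

Following \cite[\S1.2]{CSZ}, a curve (tangent to~$H$, in the contact cases) is
{\em distinguished\/} as an unparameterised curve if, near each base point, its
development is
\begin{equation}\label{model}
s\longmapsto p\exp(sN)\,o,\quad\mbox{for some }p\in P
\mbox{ and }N\in{\mathfrak{g}}_{-1},
\end{equation}
in some local parameter $s=s(t)$. These are the curves to which the criterion of
\cite{DZ} is applied in~\cite{EZ}. In all three geometries $N^3=0$ on standard
tractors and cotractors, so $\exp(sN)$ is quadratic in~$s$.

To recognise quadratic curves, we use the operator
$$D_q\equiv\partial^3-4q\,\partial-2q',$$
where $q(t)$ is a smooth real function.

\begin{lemma}\label{conics}
Let $X(t)$ be a smooth, nowhere vanishing curve in a real or complex vector
space.
\begin{enumerate}
\item[(i)] If $D_qX=0$ then, near $t=0$, the curve $X$ is proportional to
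$$\textstyle X(0)+sX'(0)+\frac12s^2\big(X''(0)-2q(0)X(0)\big)$$
for a local parameter $s$ depending only on~$q$.
\item[(ii)] Suppose that $X''$ is nowhere in the span of $X,X',X'''$. If $X$ is
proportional to a quadratic polynomial in a parameter~$s$, then $D_qX=0$ for a
function $q$ depending only on~$s$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u''=qu$ and $v''=qv$, then $(uv)''=2quv+2u'v'$, and one more derivative gives
$D_q(uv)=0$. Likewise $D_q(u^2)=D_q(v^2)=0$. Thus, with $s=v/u$, the operator
$D_q$ kills $u^2$ times any quadratic polynomial in~$s$.

For (i), take the solutions with $u(0)=v'(0)=1$ and $u'(0)=v(0)=0$. Then $u^2$
times the displayed polynomial is killed by $D_q$ and has the same $2$-jet as
$X$ at~$0$. It therefore equals~$X$.

For (ii), put $u=|s'|^{-1/2}$, $v=su$, and $q=u''/u$. As $uv'-u'v=\pm1$, we also
have $v''=qv$. So there is a nowhere vanishing function $c$ with
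$$0=D_q(cX)=c\,D_qX+3c'X''+3c''X'+(c'''-4qc')X.$$
The hypothesis on $X''$ forces $c'=0$, whence $D_qX=0$.
\end{proof}

Now let $\gamma$ be a geodesic of a Riemannian metric, with unit velocity~$U^a$,
and let $\Rho_{ab}$ be the Schouten tensor. The conformal tractor
connection~\cite{BEG} along $\gamma$ is
$$\partial(\sigma,\mu_b,\rho)=(\partial\sigma-U^a\mu_a,\
\partial\mu_b+U_b\rho+U^a\Rho_{ab}\sigma,\
\partial\rho-U^a\Rho_a{}^b\mu_b).$$
The development is the line spanned by $X=(0,0,1)$. With
$\lambda\equiv\Rho_{ab}U^aU^b$,
$$X'=(0,U_b,0),\quad X''=(-1,0,-\lambda),\quad
X'''=(0,-U^a\Rho_{ab}-\lambda U_b,-\lambda').$$
Hence $D_qX=0$ precisely when $q=-\lambda/2$ and $U^a\Rho_{ab}=\lambda U_b$. Only
$X''$ has a non-zero first entry, so Lemma~\ref{conics}(ii) shows that these
equations hold if $\gamma$ is distinguished. Conversely, if they hold, then
Lemma~\ref{conics}(i) gives the development as the line through
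$(-\frac12s^2,sU_b,1)$. This is (\ref{model}) with $p=1$ and
$N(\sigma,\mu_b,\rho)=(-U^a\mu_a,U_b\rho,0)$. We arrive at the following.

\begin{thm}\label{conformal_theorem}
A Riemannian geodesic is a conformal circle if and only if its velocity is
everywhere an eigenvector of the Schouten tensor. In particular, a metric is
Einstein if and only if all its geodesics are conformal circles.
\end{thm}

\noindent{\bf Remark}\enskip Locally, any curve becomes a geodesic for
$\Omega^2g_{ab}$ if we take $\log\Omega$ to vanish on the curve, with gradient
there equal to the acceleration. So Theorem~\ref{conformal_theorem} yields
\cite[Theorem~1]{EZ}.

\section{Contact Legendrean geometry}\label{Legendrean}
\subsection{Tractors along a geodesic}
Fix a scale. Let $\gamma$ be a geodesic of its Weyl connection, tangent to~$H$,
with velocity $(U^\alpha,V_\alpha)$. Then $\partial U^\alpha=0$ and
$\partial V_\alpha=0$. Type~(c) means that $U^\alpha V_\alpha\neq0$. After an
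affine change of parameter, and a change of sign of the contact form if need be,
we have $U^\alpha V_\alpha=1$. We trivialise the density bundles along $\gamma$
by Weyl-parallel sections compatible with the scale.

The tractor connection along $\gamma$ is (see \cite[\S5.2.15]{parabook}; the
notation is that of \cite[\S3.1]{EZ})
\begin{equation}\label{tractors}
\partial\left[\begin{array}c\sigma\\ \mu^\beta\\ \rho\end{array}\right]=
\left[\begin{array}c\partial\sigma+V_\alpha\mu^\alpha\\
\partial\mu^\beta+U^\beta\rho+W^\beta\sigma\\
\partial\rho+Z_\alpha\mu^\alpha+K\sigma\end{array}\right],\qquad
\begin{array}{l}
W^\beta\equiv U^\alpha\Rho_\alpha{}^\beta+V_\alpha A^{\alpha\beta},\\[2pt]
Z_\beta\equiv U^\alpha A_{\alpha\beta}+V_\alpha\Rho_\beta{}^\alpha,\\[2pt]
K\equiv U^\alpha T_\alpha+V_\alpha T^\alpha.
\end{array}
\end{equation}
Cotractors pair with tractors by $\tau\rho+\nu_\beta\mu^\beta+\omega\sigma$, so
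the dual connection is
\begin{equation}\label{cotractors}
\partial\left[\begin{array}c\tau\\ \nu_\beta\\ \omega\end{array}\right]=
\left[\begin{array}c\partial\tau-U^\alpha\nu_\alpha\\
\partial\nu_\beta-V_\beta\omega-Z_\beta\tau\\
\partial\omega-W^\alpha\nu_\alpha-K\tau\end{array}\right].
\end{equation}
The canonical flag consists of the span of the tractor $X=(0,0,1)$ and the
kernel of the cotractor $Y=(0,0,1)$. The velocity defines an element of
${\mathfrak{g}}_{-1}$, namely
\begin{equation}\label{N}
N(\sigma,\mu^\beta,\rho)=(V_\alpha\mu^\alpha,U^\beta\rho,0),
\end{equation}
for which
\begin{equation}\label{expN}\textstyle
\exp(sN)X=(\frac12s^2,sU^\beta,1)\quad\mbox{and}\quad
\exp(sN)Y=(\frac12s^2,-sV_\beta,1).
\end{equation}
This is the conic described in~\S\ref{introduction}. Let us say that $\gamma$ is
distinguished {\em in the chosen scale\/} if, at every base point, (\ref{model})
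holds with this $N$ and with $p=1$. Finally, put
$$\Xi\equiv W^\alpha V_\alpha\quad\mbox{and}\quad
\Lambda\equiv Z_\alpha U^\alpha,\quad\mbox{so that}\quad
\Xi-\Lambda=A^{\alpha\beta}V_\alpha V_\beta-A_{\alpha\beta}U^\alpha U^\beta.$$

\subsection{The distinguished curves}
\begin{thm}\label{main}
On a contact Legendrean manifold, let $\gamma$ be a geodesic of an exact Weyl
connection, tangent to~$H$, with $U^\alpha V_\alpha=1$. Then $\gamma$ is
distinguished as an unparameterised curve if and only if
\begin{equation}\label{corrected}
W^\beta=\Xi U^\beta,\qquad Z_\beta=\Lambda V_\beta,\qquad
2K=\partial(\Xi-\Lambda)
\end{equation}
along~$\gamma$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] The constraints \eqref{constraints} hold along~$\gamma$.
\item[(b)] $\gamma$ is distinguished and
$A_{\alpha\beta}U^\alpha U^\beta=A^{\alpha\beta}V_\alpha V_\beta$
along~$\gamma$.
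\item[(c)] $\gamma$ is distinguished in the chosen scale.
\end{enumerate}
\end{thm}
\begin{proof}
From (\ref{tractors}) and (\ref{cotractors}) we read off
$$\begin{array}{lll}
X'=(0,U,0),&X''=(1,0,\Lambda),&X'''=(0,\,W+\Lambda U,\,\Lambda'+K),\\[3pt]
Y'=(0,-V,0),&Y''=(1,0,\Xi),&Y'''=(0,\,-Z-\Xi V,\,\Xi'-K).
\end{array}$$
So the equations $D_qX=0$ and $D_qY=0$ say that
$$W=(4q-\Lambda)U,\quad Z=(4q-\Xi)V,\quad K=2q'-\Lambda'=\Xi'-2q'.$$
Contracting the first with $V$ gives $4q=\Xi+\Lambda$, and for this $q$ they are
exactly~(\ref{corrected}).

If $\gamma$ is distinguished, then $X$ and $Y$ are locally proportional to
quadratic polynomials in a common parameter. Only the second derivatives have
non-zero first entry, so Lemma~\ref{conics}(ii) applies to both curves and gives
$D_qX=0$ and $D_qY=0$ with the same~$q$. Hence (\ref{corrected}) holds.

Conversely, suppose (\ref{corrected}), and let $B$ be the value of
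$\frac12(\Xi-\Lambda)$ at the base point. By Lemma~\ref{conics}(i), in the
splitting at that point,
\begin{equation}\label{development}\textstyle
X\propto(\frac12s^2,\,sU,\,1-\frac12Bs^2)\quad\mbox{and}\quad
Y\propto(\frac12s^2,\,-sV,\,1+\frac12Bs^2).
\end{equation}
This is the image of (\ref{expN}) under the element of $P$ given by
\begin{equation}\label{p}
p(\sigma,\mu,\rho)=(\sigma,\mu,\rho-B\sigma),
\end{equation}
which acts on cotractors by $(\tau,\nu,\omega)\mapsto(\tau,\nu,\omega+B\tau)$.
So $\gamma$ is distinguished.

The constraints (\ref{constraints}) are (\ref{corrected}) together with
$\Xi=\Lambda$, so (a) and (b) are equivalent. If (b) holds, then $B=0$ and $p=1$
at every base point, which is~(c). If (c) holds, then by (\ref{expN}) the
tractor in (\ref{development}) satisfies $2\sigma\rho=(V_\alpha\mu^\alpha)^2$.
This forces $B=0$ at every base point, which is~(b).
\end{proof}

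\begin{cor}\label{einstein}
Suppose $n\geq2$. Every contact geodesic of type~(c) of an exact Weyl connection
is distinguished if and only if
\begin{equation}\label{cf_einstein}
T_\alpha=0,\quad T^\alpha=0,\quad A_{\alpha\beta}=0,\quad A^{\alpha\beta}=0,
\quad\Rho_\alpha{}^\beta=\lambda\delta_\alpha{}^\beta
\end{equation}
for some function~$\lambda$.
\end{cor}
\begin{proof}
These equations are unaffected by the sign of the contact form and clearly
imply~(\ref{corrected}). Conversely, every pair with $U^\alpha V_\alpha=1$ is
the velocity of a geodesic, and so satisfies $W\wedge U=0$ and $Z\wedge V=0$.
These polynomial equations are homogeneous. They therefore hold on the open set
$U^\alpha V_\alpha>0$, and hence for all $U$ and~$V$. Setting $V=0$ in the first
shows that every vector is an eigenvector of~$\Rho_\alpha{}^\beta$, so
$\Rho_\alpha{}^\beta=\lambda\delta_\alpha{}^\beta$. What is left of that
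equation makes $V_\alpha A^{\alpha\beta}$ proportional to every~$U^\beta$. As
$n\geq2$, we get $A^{\alpha\beta}=0$. Similarly $A_{\alpha\beta}=0$. Now
$\Xi=\Lambda$, so $K=0$ for all velocities, and both $T$ tensors vanish.
\end{proof}

\noindent{\bf Remark}\enskip When $n=1$, the first two equations of
(\ref{corrected}) are empty. The third reads
$$2(UT_1+VT^1)=(U\nabla_1+V\nabla^1)(A^{11}V^2-A_{11}U^2),\qquad V=1/U.$$
Comparing powers of~$U$, we see that (\ref{cf_einstein}) should be replaced by
$$\nabla_1A_{11}=0,\quad\nabla^1A^{11}=0,\quad
2T_1=-\nabla^1A_{11},\quad2T^1=\nabla_1A^{11}.$$
If we ask instead that the geodesics be distinguished in the chosen scale, then
$\Xi=\Lambda$ and $K=0$ for all~$U$, and Corollary~\ref{einstein} holds for
$n=1$ too.

\subsection{Examples}\label{examples}
Let $M={\mathbb{R}}^{n+1}\times S^n$, regarding $(x,e)$ as the point $x$ together
with the hyperplane through $x$ having unit normal~$e$. This doubly covers an
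open subset of the flat model, so ${\mathcal{T}}$ is the trivial bundle with
fibre ${\mathbb{R}}\oplus{\mathbb{R}}^{n+1}$ and its trivial connection. We split
it by
$$(\sigma,\mu,\rho)\longleftrightarrow\rho\,(1,x)+(0,\mu+\sigma e),
\quad\mbox{where }\mu\perp e.$$
Along an arbitrary curve, write $x'=U+\kappa e$ and $e'=-V$, where $U$ and $V$
are orthogonal to~$e$. Let $\partial\mu$ be the part of $\mu'$ orthogonal
to~$e$. Since $\mu'\cdot e=V\cdot\mu$, differentiation gives
$$\partial(\sigma,\mu,\rho)=
(\sigma'+V\cdot\mu+\kappa\rho,\ \partial\mu+U\rho-V\sigma,\ \rho').$$
The Weyl connection of the splitting is the diagonal part of this formula. It is
trivial on both line bundles, in all directions, and so is exact. The contact
form is~$e\cdot dx$. Comparing with (\ref{tractors}) when $\kappa=0$, we find
$$W=-V,\qquad Z=0,\qquad K=0.$$
In other words, $A^{\alpha\beta}=-\delta^{\alpha\beta}$ and the other curvatures
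vanish.

Now let $x(t)$ traverse a unit circle about the origin at unit speed, and let
$e=-x$. Then $U=V=x'$ and $U\cdot V=1$. As $U'=e$, we have
$\partial U=\partial V=0$, so this is a geodesic of type~(c). It is
distinguished, being one of the model curves of~\S\ref{introduction}: the conic
is the circle, and the complementary subspace consists of the points at infinity
in directions orthogonal to its plane. But $W=-U$ and $Z=0$, so the constraints
(\ref{constraints}) fail. The equations (\ref{corrected}) hold, with $\Xi=-1$
and $\Lambda=0$.

When $n=1$, along any geodesic of type~(c) the normal $e$ turns at a constant
non-zero rate whilst $x$ moves orthogonally to it at constant non-zero speed. So
all these geodesics are circles, and are distinguished, although $A^{11}\neq0$.
Thus Corollary~\ref{einstein} does need $n\geq2$.

\subsection{Changing the scale}
The discrepancy between (\ref{constraints}) and (\ref{corrected}) reflects a
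freedom in the scale that the geodesic does not detect.

\begin{prop}\label{rescale}
Let $\gamma$ be a geodesic as in Theorem~\ref{main} and let $b$ be any smooth
function along it. Locally, there is another scale for which $\gamma$ is still a
geodesic, with the same velocity, and
$$\widehat W=W-bU,\qquad\widehat Z=Z+bV,\qquad\widehat K=K-b'.$$
\end{prop}
\begin{proof}
The contact form $\theta$ annihilates the tangent to~$\gamma$. So, for any
function $k$ along~$\gamma$, we can locally find $f$ with $f=0$ and $df=k\theta$
at the points of~$\gamma$. We use the standard transformation law for exact Weyl
structures \cite[\S5.1]{parabook}: at a point where $f=0$ and $df=k\theta$,
replacing $\theta$ by $e^f\theta$ changes the splitting of ${\mathcal{T}}$ only
by $\widehat\rho=\rho+ck\sigma$, for a universal constant $c\neq0$. Take $k=b/c$
and substitute $\widehat\rho=\rho+b\sigma$ into~(\ref{tractors}). The result has
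the same form, with the same diagonal part and with the stated coefficients.
\end{proof}

The equations (\ref{corrected}) are invariant under this change, as they must
be. Taking $b=\frac12(\Xi-\Lambda)$, we see that {\em a geodesic is
distinguished if and only if, locally, it satisfies \eqref{constraints} after
such a change of scale}. On the other hand, if it satisfies (\ref{constraints})
to begin with, then a non-constant $b$ destroys both of these constraints.

\section{CR geometry}\label{CR}
Let $M$ be a CR manifold of hypersurface type, with a chosen contact form and
non-degenerate Levi form~$h_{\alpha\bar\beta}$. The tractor bundle is now
complex and has the parallel Hermitian form
$\sigma\bar\rho+\rho\bar\sigma-h_{\alpha\bar\beta}\mu^\alpha\overline{\mu^\beta}$.
A contact geodesic has velocity $(U^\alpha,V^{\bar\alpha})$ with
$V^{\bar\alpha}=\overline{U^\alpha}$. We put
$V_\alpha=h_{\alpha\bar\beta}V^{\bar\beta}$ and suppose $U^\alpha V_\alpha=1$.
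The tractor connection~\cite{GG} again has the form~(\ref{tractors}), but with
$$W^\beta=U^\alpha\Rho_\alpha{}^\beta+V^{\bar\alpha}A_{\bar\alpha}{}^\beta,\quad
Z_\alpha=h_{\alpha\bar\beta}\overline{W^\beta},\quad
K=i(U^\alpha T_\alpha+V^{\bar\alpha}T_{\bar\alpha}),$$
where $T_{\bar\alpha}=\overline{T_\alpha}$. Constant factors have been absorbed
into $\Rho$, $A$, and~$T$, so that the constraints of \cite[Theorem~4]{EZ} read
$K=0$ and $W^\beta=\Lambda U^\beta$ with $\Lambda$ real.

In the notation of \S\ref{Legendrean} we now have $\Lambda=\overline\Xi$. Hence
$q=\frac14(\Xi+\Lambda)$ is real and $B$ is imaginary. It follows that (\ref{p})
preserves the Hermitian form, as does the exponential of~(\ref{N}). Since
Lemma~\ref{conics} allows complex vector spaces, the proof of Theorem~\ref{main}
applies unchanged and gives the following.

\begin{thm}\label{CR_theorem}
A contact geodesic as above is distinguished as an unparameterised curve if and
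only if
$$U^\alpha\Rho_\alpha{}^\beta+V^{\bar\alpha}A_{\bar\alpha}{}^\beta=\Xi U^\beta
\quad\mbox{and}\quad
U^\alpha T_\alpha+V^{\bar\alpha}T_{\bar\alpha}=\partial\,{\mathrm{Im}}\,\Xi$$
along it, for some complex function~$\Xi$. It is distinguished in the chosen
scale if and only if these equations hold with $\Xi$ real.
\end{thm}

\begin{cor}
Suppose $n\geq2$. Every contact geodesic of type~(c) is distinguished if and
only if $T_\alpha=0$, $A_{\alpha\beta}=0$, and
$\Rho_{\alpha\bar\beta}=\lambda h_{\alpha\bar\beta}$ for some function~$\lambda$.
\end{cor}
\begin{proof}
A polynomial identity in $U$ and $\overline U$ that holds on an open set still
holds when they are treated as independent variables. So the proof of
Corollary~\ref{einstein} applies.
\end{proof}

\noindent{\bf Remark}\enskip Proposition~\ref{rescale} also carries over, with
$b$ and $c$ imaginary (see \cite{GG} for the transformation law). The standard
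scale on the Heisenberg group has $W=0$ and $K=0$. Rescaling it with $b\neq0$
gives distinguished geodesics for which $\Xi$ is not real. So the literal
`only if' of \cite[Theorem~4]{EZ} fails in every dimension too.

\section*{Appendix: on the symmetry algebra}
Nothing above depends on this appendix. Its purpose is to locate the gap in
\cite[\S3.3]{EZ} and to recover quickly what is computed there. That calculation
concerns the bundle ${\mathcal{S}}$ of symmetry algebras of the
curves~(\ref{expN}). Acting on columns $(\sigma,\mu,\rho)$, it consists of the
trace-free matrices
$$\left[\begin{array}{ccc}e&fV&0\\ hU&C&fU\\ 0&hV&a\end{array}\right]
\quad\mbox{with}\quad
\textstyle CU=\frac{a+e}2U\enskip\mbox{and}\enskip VC=\frac{a+e}2V.$$
The conclusion is that ${\mathcal{S}}$ is parallel along $\gamma$ if and only if
(\ref{constraints}) holds. To see this, let $\Omega$ be the algebraic part of
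(\ref{tractors}) and let $\Gamma={\mathrm{diag}}(-1,0,1)\in{\mathcal{S}}$, so
that
$$\Omega=\left[\begin{array}{ccc}0&V&0\\ W&0&U\\ K&Z&0\end{array}\right]
\quad\mbox{and}\quad
[\Gamma,\Omega]=
\left[\begin{array}{ccc}0&-V&0\\ W&0&-U\\ 2K&Z&0\end{array}\right].$$
The Weyl connection preserves $U$ and~$V$, and hence~${\mathcal{S}}$. So
${\mathcal{S}}$ is parallel for the tractor connection exactly when
$[\Omega,{\mathcal{S}}]\subseteq{\mathcal{S}}$. If this inclusion holds, then
$[\Gamma,\Omega]\in{\mathcal{S}}$, which is~(\ref{constraints}). Conversely,
(\ref{constraints}) says that $\Omega\in{\mathcal{S}}$, and the inclusion follows
because the fibres of ${\mathcal{S}}$ are Lie algebras.

The criterion \cite[Theorem~2]{EZ}, however, asks only for a parallel subbundle
whose fibres are {\em conjugate\/} to those of~${\mathcal{S}}$. For a
distinguished geodesic, (\ref{development}) shows that the relevant subbundle is
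$p\,{\mathcal{S}}p^{-1}$, with $p$ as in~(\ref{p}) at each point. This element
lies in $\exp{\mathfrak{g}}_2$, and it is this conjugation that was omitted. In
conformal geometry ${\mathfrak{g}}_2=0$, which is why
Theorem~\ref{conformal_theorem} needs no correction.

\end{document}
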